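\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cart}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
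\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Smooth curves with prescribed genus, $p$-rank and $a$-number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which triples $(g,f,a)$ arise as the genus, $p$-rank and $a$-number of a
smooth projective curve in characteristic $p$. For $p=2$ we solve the problem
completely: a non-ordinary triple occurs if and only if
$1\le a\le\min\{g-f,(g+1)/2\}$, and it then occurs over $\F_2$. For odd $p$ we
realize every triple with $1\le a\le g-f$ and $4a+p^7\le\min\{2g-f,(p-1)f\}$. This
settles the problem for all $p$-ranks $f\ge(2g+p^7)/3$, and as $g\to\infty$ it covers
a proportion $(2p-3)/(3p)$ of all pairs $(f,a)$. Almost all of these pairs have
negative expected dimension in the moduli space of curves. The main tool is an exact
formula for the $a$-number of certain Artin--Schreier covers of non-ordinary curves.
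\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Fix an algebraically closed field $k$ of characteristic $p>0$. The Cartier operator
$\Cart$ acts on the $g$-dimensional space of regular differentials of a smooth
projective curve over $k$. Its stable rank is the $p$-rank $f$ of the curve, and the
dimension of its kernel is the $a$-number $a$. Either the curve is ordinary, meaning
$(f,a)=(g,0)$, or
\begin{equation}\label{eq-trivial}
  f\ge0,\qquad 1\le a\le g-f .
\end{equation}
Principally polarized abelian varieties realize all these values. We say that
$(g,f,a)$ \emph{occurs} if a smooth curve realizes it. Deciding which triples occur
is a basic case of the open problem of classifying the $p$-torsion group schemes of
Jacobians of given genus and $p$-rank \cite{Pries2009}.

The pair $(g,f)$ is unrestricted by a theorem of Faber and van der Geer
\cite{FvdG2004}, even for hyperelliptic curves \cite{GlassPries2005,Zhu2006}. The
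$a$-number is restricted. Ekedahl showed that $a=g$ forces $g\le p(p-1)/2$
\cite{Ekedahl1987}, Re bounded $g$ in terms of $p$ and $g-a$ \cite{Re2001}, and St\"ohr
and Voloch observed that $a\le(g+1)/2$ when $p=2$ \cite{StohrVoloch1987}.

Existence results come mainly from two methods. Degeneration to the boundary of the
moduli space was used by Pries for $f\ge g-3$ \cite{Pries2009}. Such dimension counts
have a limited range: the locus with invariants $(f,a)$ has expected codimension
$g-f+\binom a2$, which exceeds $3g-3$ once $a>\sqrt{6g}$. Cyclic covers give much larger
$a$-numbers, but for special triples; see \cite{Bouw2001,LMPT2022} for tame covers and
\cite{FarnellPries2013,BooherCais2020,CaisUlmer2026} for Artin--Schreier covers. In
characteristic $2$, Voloch computed the $a$-number of a double cover of an ordinary
curve \cite{Voloch1988}. The whole $2$-torsion was found by Elkin and Pries for
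hyperelliptic curves \cite{ElkinPries2013}, and Booher, Groen and Kramer-Miller extended
this work to other base curves, notably ordinary curves and supersingular elliptic
curves \cite{BGK2025}. Double covers of ordinary curves always satisfy $a\ge(g-f)/2$.

\subsection*{Main results}
In characteristic $2$ we show that the St\"ohr--Voloch inequality is the only
obstruction, even over the prime field.

\begin{mainthm}\label{thm-A}
Let $p=2$, and let $g\ge1$ and $f,a\ge0$ be integers. The following are equivalent.
\begin{enumerate}
  \item[(i)] The triple $(g,f,a)$ occurs.
  \item[(ii)] It is realized by a smooth geometrically connected projective curve over
    $\F_2$.
  \item[(iii)] Either $(f,a)=(g,0)$, or $1\le a\le\min\{g-f,\ (g+1)/2\}$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm-B}
Let $p$ be odd. Every triple of integers $(g,f,a)$ with
\[
  1\le a\le g-f\qquad\text{and}\qquad 4a+p^7\le\min\{2g-f,\ (p-1)f\}
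\]
occurs.
\end{mainthm}

Theorem~\ref{thm-B} has three consequences (Corollary~\ref{cor-odd}). If
$f\ge(2g+p^7)/3$, then \eqref{eq-trivial} is the only restriction. Every positive integer
$a\le(p-1)g/(2p)-p^7$ is the $a$-number of a curve of genus $g$. Finally, a positive
proportion of the pairs \eqref{eq-trivial} occurs as $g\to\infty$. For odd $p$ and
smaller $f$ we do not obtain a full classification; see Question~\ref{q-odd}.

Both theorems rest on the following formula.

\begin{mainthm}\label{thm-C}
Let $Y\to X$ be a $\Z/p\Z$-cover of curves over $k$, with branch locus $\Sigma$ and
ramification break $d_P$ at $P\in\Sigma$. If $p=2$, put $S=\{P\in\Sigma:d_P\ge3\}$. If
$p$ is odd, assume that every $d_P$ divides $p-1$ and put $S=\{P\in\Sigma:d_P=2\}$.
Suppose that no nonzero regular exact differential on $X$ vanishes at all points of $S$.
Then
\[
  a(Y)=\sum_{P\in\Sigma}\Big\lfloor\frac{d_P+1}{4}\Big\rfloor\quad(p=2),\qquad
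  a(Y)=a(X)+\sum_{P\in\Sigma}\frac{p-1}{d_P}\Big\lfloor\frac{d_P^2}{4}\Big\rfloor
  \quad(p\text{ odd}).
\]
\end{mainthm}

\subsection*{Relation to the work of Booher and Cais}
If $X$ is ordinary, the hypothesis on $S$ holds automatically. In that case
Theorem~\ref{thm-C} is due to Voloch for $p=2$ \cite[Theorem~2]{Voloch1988}, and for odd
$p$ to Farnell and Pries ($X=\Pone$) and to Booher and Cais (general $X$)
\cite{FarnellPries2013,BooherCais2020}. For non-ordinary $X$, Booher and Cais give upper
and lower bounds. Like them, we work with the sheaf of exact differentials and expand in
powers of an Artin--Schreier generator. We compute the graded pieces of the resulting
filtration exactly. Non-ordinary bases are essential here, because they allow us to
increase $g-f$ while $a$ stays fixed.

For odd $p$ we also use the clutching method of \cite{FvdG2004,Pries2009,LMPT2022}, and
Bouw's observation that eigenspaces of unequal dimension in a tame cover force Frobenius
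to have a kernel \cite{Bouw2001}.

\subsection*{Organization}
After the preliminaries in Section~\ref{sec-prelim}, we carry out a local computation in
Section~\ref{sec-local} and deduce Theorem~\ref{thm-C} in Section~\ref{sec-formula}.
Theorem~\ref{thm-A} is proved in Section~\ref{sec-two}. Section~\ref{sec-nodal} constructs
base curves in odd characteristic, Section~\ref{sec-tame} handles triples with $a$ close to
$g-f$, and Section~\ref{sec-odd} completes the proof of Theorem~\ref{thm-B}.

\section{Preliminaries}\label{sec-prelim}

A curve is projective and geometrically connected, and it is smooth unless we call it
nodal or stable.

\subsection{The Cartier operator}
We have $\Cart(\phi^p\omega)=\phi\,\Cart(\omega)$, and a rational differential is killed
by $\Cart$ exactly when it is exact. We write $V(X)$ for the space of regular exact
differentials on $X$, so $a(X)=\dim V(X)$, and we put
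\[
  u(X)=g(X)-f(X).
\]
Under Serre duality $\Cart$ is adjoint to the Frobenius $F$ on $H^1(X,\cO_X)$. Hence
$a(X)$ is the dimension of $\ker F$, and $u(X)$ is the dimension of the nilpotent part
of $F$.

We take the last description as the definition for a nodal curve $X_0$. Pullback to the
normalization is surjective on $H^1(X_0,\cO)$, and $F$ is bijective on its kernel. Thus
$a(X_0)$ and $u(X_0)$ are the sums of the corresponding invariants over the components of
the normalization. Both $a$ and $u$ are upper semicontinuous in families. In particular, a
triple that occurs over an extension of $k$ occurs over $k$, so in existence proofs we
may enlarge $k$.

\subsection{Artin--Schreier covers}
Let $Y\to X$ be a $\Z/p\Z$-cover with geometric branch locus $\Sigma$ and breaks $d_P$. The
Riemann--Hurwitz formula \cite[Proposition~3.7.8]{Stichtenoth2009} and the
Deuring--Shafarevich formula \cite{Subrao1975} give
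\begin{equation}\label{eq-RHDS}
  f(Y)-1=p\,(f(X)-1)+(p-1)\,\#\Sigma,\qquad
  u(Y)=p\,u(X)+\frac{p-1}{2}\sum_{P\in\Sigma}(d_P-1).
\end{equation}

\begin{lemma}\label{lem-covers}
Let $X$ be a curve over $k$, or a curve of $p$-rank $0$ over $\F_p$. Take a nonempty
finite set of closed points $P$ and positive integers $d_P$ prime to $p$. Then $X$ has a
$\Z/p\Z$-cover, defined over the same field, that is branched exactly at these points,
with breaks $d_P$.
\end{lemma}

\begin{proof}
The map $F-1$ is surjective on $H^1(X,\cO_X)$. In the first case this holds because $k$ is
algebraically closed, and in the second because $F$ is nilpotent. Let $\beta$ be a system
of polar parts with a pole of order $d_P$ at each $P$ and no other poles. There is a system
of polar parts $\gamma$ such that $\beta-\gamma^p+\gamma$ has class zero, and so comes from
a rational function $\phi$. The cover $y^p-y=\phi$ has the required ramification.
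\end{proof}

\subsection{Deformations of stable curves}\label{ssec-def}
Let $X_0$ be a stable curve over $k$, and let $\cX\to\Spec R$ be its universal deformation
in characteristic $p$. Thus $R$ is a power series ring over $k$, with maximal ideal $\fm$.
Each node $e$ has a parameter $t_e\in R$ whose vanishing means that $e$ persists. These
parameters are part of a coordinate system, and we write $I$ for the ideal they generate.

\begin{proposition}[{\cite[Theorem~2.3]{FvdG2004}}]\label{prop-FvdG}
The locus in $\Spec R$ where $u=u(X_0)$ has pure codimension $u(X_0)$.
\end{proposition}

The same statement follows for pointed smooth curves of positive genus; in genus one it is
the finiteness of the set of supersingular elliptic curves. Suppose that $X_0$ has $\delta$
nodes and that its components are smooth of positive genus. Then $\Spec R/I$ parametrizes
the deformations of the pointed components. Therefore
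\begin{equation}\label{eq-boundary}
  \{u=u(X_0)\}\cap\Spec R/I\quad\text{has codimension }u(X_0)+\delta\text{ in }\Spec R .
\end{equation}

\begin{lemma}\label{lem-codim}
Put $a=a(X_0)$ and $u=u(X_0)$, and let $W\subseteq\Spec R$ be the closed set on which both
invariants keep these values. Every irreducible component of $W$ has codimension at most
$u+\binom a2$.
\end{lemma}

\begin{proof}
Let $A$ be the abelian part of the Raynaud extension of $\Pic^0(\cX/R)$. It is a principally
polarized abelian scheme over $R$ \cite[Chapter~II]{FaltingsChai1990}. The Raynaud extension
has the same formal completion as $\Pic^0(\cX/R)$, hence the same restricted Lie algebra
$(H^1(\cX,\cO),F)$, and $F$ is bijective on the toric part. So the fibres of $A$ and $\cX$
have the same invariants $a$ and $u$.

The $a$-number of a fibre of $A$ is the dimension of the intersection of two Lagrangian
subspaces of its de Rham cohomology, namely the Hodge and conjugate subspaces. It is
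therefore the corank of a symmetric $a\times a$ matrix over $R$. Hence the locus $T$ where
it equals $a$ is cut out by $\binom{a+1}2$ equations.

Let $T_i\subseteq T$ be the locus where the nilpotent part of $F$ has dimension at least
$i$, so that $T_a=T$ and $T_u=W$. On an irreducible base, the locus where the $p$-rank of an
abelian scheme drops is empty or of pure codimension one \cite[Lemma~1.6]{Oort1974}. Thus
each component of $T_{i+1}$ has codimension at most one in a component of $T_i$. This gives
the bound $\binom{a+1}2+u-a=u+\binom a2$.
\end{proof}

\section{Exact differentials at a branch point}\label{sec-local}

Let $\cB_X\cong\cO_X/\cO_X^p$ be the sheaf of regular exact differentials on a curve $X$ over
$k$. It is coherent over $\cO_X^p$, and it satisfies $H^0(\cB_X)=V(X)$ and $\chi(\cB_X)=0$.

Let $\pi\colon Y\to X$ be a $\Z/p\Z$-cover with Artin--Schreier generator $y$. Each rational
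differential on $Y$ is uniquely of the form $\sum_{j=0}^{p-1}\omega_jy^j$, with $\omega_j$
rational differentials on $X$. Let $\cF_j\subseteq\pi_*\cB_Y$ be the subsheaf of
differentials of degree at most $j$ in $y$, and put
\[
  \cB_j=\cF_j/\cF_{j-1}\qquad(0\le j\le p-1).
\]
Taking the coefficient of $y^j$ identifies $\cB_j$ with a sheaf of rational differentials
on $X$.

Neither the filtration nor this identification changes when a function on $X$ is added to
$y$. So the completion of $\cB_j$ at a point $P$ may be computed with any local generator
obtained in this way. If $P$ is not a branch point, we can take $y^p=y$, and we find that
$\cB_j=\cB_X$ at $P$. At a branch point with break $d$, we can choose the generator and a
uniformizer $t$ so that $y^p-y=t^{-d}$. Put $m_j=\lceil jd/p\rceil$.

\begin{proposition}\label{prop-local}
The completion of $\cB_j$ at $P$ is the closed $k$-span of the differentials
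$t^{\nu-1}dt$, where $\nu$ is prime to $p$ and satisfies one of the following conditions:
\begin{enumerate}
  \item[(i)] $\nu\ge m_j$;
  \item[(ii)] $\nu\ge m_{j+1}-d$, and $\nu\equiv-sd\pmod p$ for some $1\le s\le p-1-j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K=k((t))$. The valuation ring of $K(y)$ is $\bigoplus_{l=0}^{p-1}t^{m_l}k[[t]]\,y^l$, and
the regular exact differentials are the $dh$ with $h$ in this ring. Set $z=y^p=y+t^{-d}$ and
write $h=\sum_{i=0}^{p-1}H_iz^i$ with $H_i\in K$. Since $dz=0$, we have $dh=\sum_iz^i\,dH_i$.
Thus $dh$ has degree at most $j$ if and only if $H_i\in K^p$ for all $i>j$. In that case its
coefficient of $y^j$ is $dH_j$.

Assume that $H_i\in K^p$ for $i>j$. The coefficient of $y^l$ in $h$ is
\[
  h_l=\sum_{i\ge l}\binom il\,t^{-(i-l)d}H_i ,
\]
and $h$ is integral if and only if $\ord h_l\ge m_l$ for all $l$. All the binomial
coefficients are nonzero in $k$. The nonzero terms of $h_{j+1}$ have distinct orders modulo
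$p$, so the condition for $l=j+1$ is equivalent to
\begin{equation}\label{eq-top}
  \ord H_{j+s}\ge m_{j+1}+(s-1)d\qquad(1\le s\le p-1-j).
\end{equation}
Since $m_{l+1}\le m_l+d$, these inequalities imply the conditions for $l>j+1$. The conditions
for $l<j$ can always be met by choosing $H_{j-1},\dots,H_0$ in turn. The remaining condition
is
\[
  H_j\in t^{m_j}k[[t]]-\sum_{s=1}^{p-1-j}\binom{j+s}{j}\,t^{-sd}H_{j+s}.
\]
The first summand gives the exponents (i). As the $H_{j+s}$ run through the $p$-th powers
satisfying \eqref{eq-top}, the other summands give the exponents (ii).
\end{proof}

\begin{corollary}\label{cor-local-two}
Let $p=2$ and $d=2c+1$. The exponents $\nu$ of $\cB_0$ are the odd $\nu\ge-c$, and those of
$\cB_1$ are the odd $\nu\ge c+1$.
\end{corollary}

\begin{corollary}\label{cor-local-odd}
Let $p$ be odd and $p-1=ed$. The negative exponents of $\cB_j$ are the $-M$ with
$m_{j+1}\le M\le d-m_{j+1}$. A positive $\nu$ prime to $p$ fails to be an exponent of
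$\cB_j$ exactly when $d-m_j<\nu<m_j$.
\end{corollary}

\begin{proof}
Here $m_j=\lceil j/e\rceil$ for $0\le j\le p-1$, and the congruence in (ii) reads
$s\equiv e\nu\pmod p$. Let $\nu=-M$ with $1\le M\le d-m_{j+1}$. Then $s=p-eM$, and
$s\le p-1-j$ means $M\ge m_{j+1}$. Let $0<\nu<m_j$. Then $s=e\nu$, and $s\le p-1-j$ means
$\nu\le d-m_j$.
\end{proof}

\section{The $a$-number of a cover: proof of Theorem~\ref{thm-C}}\label{sec-formula}

We keep the hypotheses of Theorem~\ref{thm-C}. Let $\cB^-\subseteq\cB_X$ be the subsheaf of
differentials that vanish on $S$. Let $\cB^+\supseteq\cB_X$ be the sheaf of exact
differentials with at most double poles on $S$ and no other poles.

\begin{lemma}\label{lem-vanishing}
We have $H^0(\cB^-)=0$ and $H^1(\cB^+)=0$. If $\cB_j\supseteq\cB^+$, then $H^1(\cB_j)=0$ and
$h^0(\cB_j)$ is the length of $\cB_j/\cB_X$.
\end{lemma}

\begin{proof}
The first assertion is the hypothesis on $S$. The exact sequence
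\[
  0\longrightarrow\cO_X\xrightarrow{\ F\ }\cO_X(S)\xrightarrow{\ d\ }\cB^+\longrightarrow0
\]
identifies $H^1(\cB^+)$ with the cokernel of $F\colon H^1(\cO_X)\to H^1(\cO_X(S))$. This is
dual to the kernel of $\Cart$ on $H^0(\Omega^1_X(-S))$, which is $H^0(\cB^-)=0$. The last
assertion follows because $\cB_j/\cB^+$ has finite support and $\chi(\cB_X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Let $p=2$. By Corollary~\ref{cor-local-two} we have $\cB_0\supseteq\cB^+$ and
$\cB_1\subseteq\cB^-$. Hence
\begin{equation}\label{eq-V-two}
  V(Y)=\pi^*H^0(\cB_0).
\end{equation}
A point with break $d=2c+1$ contributes $\lceil c/2\rceil=\lfloor(d+1)/4\rfloor$ to the length
of $\cB_0/\cB_X$. Lemma~\ref{lem-vanishing} now gives the formula.

Let $p$ be odd and put $n=(p-1)/2$. Consider a branch point with break $d=(p-1)/e$, and apply
Corollary~\ref{cor-local-odd}. For $j\le n$ we have $m_j\le\lceil d/2\rceil$, so no positive
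exponent is missing from $\cB_j$. For $j\ge n$ we have $m_{j+1}>d/2$, so $\cB_j$ has no
negative exponent. If $d=2$, the exponent $-1$ is present for every $j<n$, and the exponent
$1$ is missing for every $j>n$. Therefore
\[
  \cB_j\supseteq\cB^+\quad(j<n),\qquad \cB_n=\cB_X,\qquad \cB_j\subseteq\cB^-\quad(j>n).
\]
By Lemma~\ref{lem-vanishing}, $H^1(\cF_{n-1})=0$ and $H^0(\cF_{p-1})=H^0(\cF_n)$. It follows
that
\[
  a(Y)=a(X)+\sum_{j<n}\operatorname{length}(\cB_j/\cB_X).
\]
At a point with break $d$ and for $1\le M\le d-1$, the exponent $-M$ belongs to $\cB_j$
exactly when $m_{j+1}\le\min\{M,d-M\}$. This holds for $e\min\{M,d-M\}$ values of $j$. Summing
over $M$ gives $e\lfloor d^2/4\rfloor$.
\end{proof}

\section{Characteristic two: proof of Theorem~\ref{thm-A}}\label{sec-two}

In this section $p=2$. Call a point of a curve $X$ \emph{regular for $V$} if no nonzero
element of $V(X)$ vanishes there. The following lemma provides the base curves, together
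with enough rational divisors to carry the ramification.

\begin{lemma}\label{lem-tower}
For all integers $h,f\ge0$ there is a curve $X$ over $\F_2$ of genus $h$ and $2$-rank $0$ with
\begin{enumerate}
  \item[(i)] two distinct rational points $Q_1,Q_2$ that are regular for $V$, and
  \item[(ii)] a reduced effective divisor $D$ of degree $f$, defined over $\F_2$, that avoids
    $Q_1$ and $Q_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$. For $h=0$ take $X=\Pone$, $Q_1=0$ and $Q_2=1$. Let $D$ be $0$ if
$f=0$, the point $\infty$ if $f=1$, and a closed point of degree $f$ if $f\ge2$.

For $h\ge1$ write $h=2h'+c$ with $c\in\{1,2\}$, and $f=2f'+\epsilon$ with
$\epsilon\in\{0,1\}$. Let $(X',Q_1',Q_2',D')$ be given by the lemma for $(h',f')$. By
Lemma~\ref{lem-covers} there is a double cover $\pi\colon X\to X'$, say $y^2+y=\phi$, branched
only at $Q_1'$ and with break $2c+1$. After replacing $\phi$ by $\phi+1$ if necessary, $Q_2'$
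splits into two rational points $Q_1,Q_2$. By \eqref{eq-RHDS}, $X$ has $2$-rank $0$ and genus
$h$. If $P$ is the point above $Q_1'$, then $D=\pi^*D'+\epsilon P$ satisfies (ii).

Theorem~\ref{thm-C} applies with $S=\{Q_1'\}$, and $\cB_0=\cB^+$ by
Corollary~\ref{cor-local-two}. By \eqref{eq-V-two}, $V(X)$ is spanned by $\pi^*\eta$, where
$\eta$ spans $H^0(X',\cB^+)$. If $h'\ge1$, then $V(X')$ is nonzero and so contains $\eta$;
hence $\eta$ does not vanish at $Q_2'$. If $h'=0$, then $\eta$ has a double pole and no zeros.
As $\pi$ is \'etale over $Q_2'$, both $Q_1$ and $Q_2$ are regular for $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Clearly (ii) implies (i). For (i)$\Rightarrow$(iii) we recall the argument of
\cite{StohrVoloch1987}. If $x$ is a separating function, then $\operatorname{div}(dx)=2E$ with
$\deg E=g-1$, and $V(X)=\{\phi^2dx:\phi\in H^0(\cO_X(E))\}$. Clifford's theorem gives
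$a\le(g+1)/2$.

Assume (iii) and put $u=g-f$. We construct a double cover of a curve $X/\F_2$ of genus $h$ and
$2$-rank $0$, with $f+1$ geometric branch points and breaks $2c_0+1,\dots,2c_f+1$. By
\eqref{eq-RHDS} such a cover has $2$-rank $f$. If Theorem~\ref{thm-C} applies, the cover
realizes $(g,f,a)$ provided that
\begin{equation}\label{eq-two}
  2h+\sum_ic_i=u,\qquad \sum_i\lceil c_i/2\rceil=a .
\end{equation}

\emph{The case $u>2a$.} Here $a\ge1$. Write $u=2h+c_0$ with $c_0\in\{2a-1,2a\}$, and take
$(X,Q_1,Q_2,D)$ from Lemma~\ref{lem-tower}. By Lemma~\ref{lem-covers} there is a cover with
break $2c_0+1$ at $Q_1$ and break $1$ along $D$. Theorem~\ref{thm-C} applies with $S=\{Q_1\}$,
and \eqref{eq-two} holds.

\emph{The case $u\le2a$.} Over $k$ this is the hyperelliptic range of \cite{ElkinPries2013}.
Take $X=\Pone$ and put $r=2a-u$. Then $0\le r\le f+1$, because $2a\le g+1$. Let $r$ of the
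$c_i$ be $1$ and the others $0$, and then add $2(u-a)\ge0$ to $c_0$. This solves
\eqref{eq-two}.

Place the branch point with index $0$ at $\infty$. To place the others over $\F_2$, we need
coprime squarefree polynomials in $\F_2[x]$ of prescribed degrees $i,j\ge0$. If $i=j=2$, take
$x^2+x+1$ and $x^2+x$. Otherwise take distinct irreducible polynomials, with the constant $1$ in
degree $0$. Lemma~\ref{lem-covers} provides the cover.
\end{proof}

\begin{example}
For $(g,f,a)=(10,0,2)$ the proof gives a tower of three double covers of $\Pone$ over $\F_2$,
each branched at one point. The breaks are $3,3,9$, the genera are $1,3,10$, and the
$a$-numbers are $1,1,2$.
\end{example}

\section{Smoothing nodal curves}\label{sec-nodal}

From now on $p$ is odd and $N=p+1$. For odd $p$ the term $a(X)$ survives in
Theorem~\ref{thm-C}, and we need base curves with a prescribed small $a$-number. We obtain them
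by smoothing, using the notation of \S\ref{ssec-def}.

\subsection{Frobenius to first order}

\begin{lemma}\label{lem-nodes}
Let $X_0$ be a stable curve whose components $X_1,\dots,X_a$ are smooth with $a$-number $1$.
Write $V(X_i)=k\omega_i$, and assume that $\omega_i$ vanishes at no node of $X_0$ on $X_i$. For
$i\ne j$ there is an element $\Theta_{ij}\in I$ that vanishes wherever the $a$-number equals
$a$, and such that
\[
  \Theta_{ij}\equiv\sum_{e\in X_i\cap X_j}c_et_e\pmod{\fm I},\qquad c_e\in k^\times .
\]
\end{lemma}

\begin{proof}
The $R$-module $H=H^1(\cX,\cO)$ is free, and the $a$-number of a fibre is the corank of the
linearized Frobenius $\Phi\colon H^{(p)}\to H$. On the closed fibre, $\ker F$ has a basis
$\alpha_1,\dots,\alpha_a$ such that $\alpha_j$ restricts to zero on $X_l$ exactly when
$l\ne j$. The image of $F$ is the annihilator of the $\omega_i$, each extended by zero to
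$X_0$.

Over $R/I$ the curve is a union of smooth deformations $\cX_i$ of the $X_i$. The map
$H/IH\to\bigoplus_iH^1(\cX_i,\cO)$ is surjective, and $\Phi$ is bijective on its kernel. So we
can choose bases of $H^{(p)}$ and $H$ for which
\[
  \Phi=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\equiv\diag(s_1,\dots,s_a,1,\dots,1)\pmod I,
  \qquad s_i\in\fm,
\]
where $A$ has size $a\times a$. We can also arrange that, modulo $\fm$ and up to nonzero
scalars, the first $a$ basis vectors of the source are the $\alpha_j$, and the first $a$
coordinates on the target are the pairings with the $\omega_i$.

Put $\Theta=A-BD^{-1}C$. The corank of $\Phi$ equals $a$ exactly where $\Theta$ vanishes.
Moreover $\Theta\equiv A\pmod{I^2}$, and for $i\ne j$ we can write
$\Theta_{ij}=\sum_er_et_e$. It remains to find $r_e$ modulo $\fm$.

Let $x,y$ be coordinates on the two branches at $e$. Consider the deformation over
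$k[\epsilon]/(\epsilon^2)$ that is trivial away from $e$ and is given by $xy=\epsilon$ at $e$.
On it, $t_e$ is a unit times $\epsilon$ and the other node parameters vanish. Represent
$\alpha_j$ by polar parts $\beta$ at smooth points; these also define a lift $\tilde\alpha_j$.
Since $F\alpha_j=0$, there is a function $\phi$ on $X_0$, regular at the nodes, with polar
parts $\beta^p$. On each component $d\phi$ is regular and exact. It is zero on $X_l$ if and
only if $\phi|_{X_l}$ is a $p$-th power, that is, if and only if $\alpha_j|_{X_l}=0$. Hence
$d\phi$ is a nonzero multiple of $\omega_j$.

At $e$ write $\phi=\phi(e)+\sum_{m\ge1}(b_mx^m+b_m'y^m)$. The same series defines a function
on $xy=\epsilon$. It differs from $\phi$ by $\epsilon b_1'/x$ on the punctured $x$-branch, and
by $\epsilon b_1/y$ on the punctured $y$-branch. Up to sign, these two polar parts represent
$F\tilde\alpha_j$. Pairing with $\omega_i$ shows that $r_e\bmod\fm$ is a nonzero multiple of
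\[
  b_1'\cdot\frac{\omega_i}{dx}(e)+b_1\cdot\frac{\omega_i}{dy}(e).
\]
For $i\ne j$ this is nonzero precisely when $e$ joins $X_i$ to $X_j$.
\end{proof}

\subsection{Base curves}
Call a curve $X$ \emph{good} if it has a connected \'etale $\mu_N$-cover $\tilde X$ with
$u(\tilde X)=u(X)$. Elliptic curves are good.

\begin{lemma}\label{lem-good}
Suppose that the components of a stable curve $X_0$ are smooth and good. Then every smooth
geometric fibre $X$ of $\cX$ with $u(X)=u(X_0)$ is good.
\end{lemma}

\begin{proof}
Glue the covers of the components to a connected \'etale $\mu_N$-cover $\tilde X_0\to X_0$.
Then $u(\tilde X_0)=u(X_0)$. Since $R$ is complete, this cover extends to $\cX$ and gives a
connected cover $\tilde X\to X$. As $p\nmid N$, the space $H^1(X,\cO)$ is an $F$-stable direct
summand of $H^1(\tilde X,\cO)$. Hence $u(X)\le u(\tilde X)\le u(\tilde X_0)=u(X)$.
\end{proof}

\begin{proposition}\label{prop-base}
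If $1\le a\le u$ and $f\ge(a-1)^2$, there is a good curve of genus $f+u$, $p$-rank $f$ and
$a$-number $a$.
\end{proposition}

\begin{proof}
\emph{The case $a=1$.} We use induction on the genus, starting from a supersingular elliptic
curve. Let $X_1$ be good with $V(X_1)=k\omega_1$. Form $X_0$ by attaching an elliptic curve $E$
at a point where $\omega_1\ne0$. By Proposition~\ref{prop-FvdG} and \eqref{eq-boundary}, $\cX$
has a smooth fibre $X$ with $u(X)=u(X_0)$. It is good by Lemma~\ref{lem-good}, and it is not
ordinary.

If $E$ is ordinary, then $a(X)=1$ by semicontinuity, and $f$ has increased by one. If $E$ is
supersingular, then $u$ has increased by one. In this case Lemma~\ref{lem-nodes} shows that the
node persists wherever the $a$-number is $2$, so again $a(X)=1$.

\emph{The case $a\ge2$.} By the first case there is a good curve $X_1$ with $V(X_1)=k\omega_1$,
$f(X_1)=f-(a-1)^2$ and $u(X_1)=u-a+1$. Let $X_2,\dots,X_a$ be supersingular elliptic curves.
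Form $X_0$ by joining each pair of these curves in \emph{two} nodes, avoiding the zeros of
$\omega_1$. The dual graph has $a(a-1)$ edges and first Betti number $(a-1)^2$. So $X_0$ is
stable of genus $f+u$, with $u(X_0)=u$ and $a(X_0)=a$.

Let $W_0$ be a component of the set $W$ of Lemma~\ref{lem-codim}. Suppose that some $t_{e_0}$
vanishes on $W_0$. Choose a set $\mathcal E\ni e_0$ consisting of one node from each pair. By
Lemma~\ref{lem-nodes} and Nakayama's lemma, $I$ is generated by the $t_e$ with
$e\in\mathcal E$ together with the $\Theta_{ij}$. Hence $W_0\cap\Spec R/I$ is cut out in $W_0$
by $\binom a2-1$ equations. By Lemma~\ref{lem-codim} its codimension in $\Spec R$ is then at
most $u+a(a-1)-1$, contrary to \eqref{eq-boundary}.

So the fibre at the generic point of $W_0$ is smooth. It has the required invariants, and it is
good by Lemma~\ref{lem-good}.
\end{proof}

\section{Cyclic covers of degree $p+1$}\label{sec-tame}

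By \eqref{eq-RHDS} and Theorem~\ref{thm-C}, the wild covers used above have $a<g-f$ whenever the
base is non-ordinary. To reach all triples with $a$ equal or close to $g-f$, we use tame covers.
Put
\[
  \lambda=\sum_{1\le j<N/2}(N-2j)=\frac{p^2-1}{4}.
\]
The next lemma says that Bouw's upper bound for the $p$-rank \cite{Bouw2001} is attained in one
particular family. We give a direct proof.

\begin{lemma}\label{lem-plane}
For a general polynomial $h$ of degree $N$, the curve $Z\colon y^N=h(x)$ has $u(Z)=\lambda$.
\end{lemma}

\begin{proof}
The space of regular differentials is $\bigoplus_{j=1}^{p}U_j$, where $U_j$ has the basis
$x^{i-1}y^{-j}dx$ for $1\le i\le j-1$. Since $y^{-j}=y^{-p(N-j)}h^{p-j}$, the operator $\Cart$
maps $U_j$ to $U_{N-j}$. Its matrix consists of the $p$-th roots of the entries of the matrix
$A_j$ given by
\[
  (A_j)_{m,i}=\text{the coefficient of }x^{pm-i}\text{ in }h^{p-j}
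  \qquad(1\le m\le p-j,\ \ 1\le i\le j-1).
\]
Thus $\Cart^2$ is bijective on $U_j$ if and only if $\det\big(A_{N-j}^{(p)}A_j\big)\ne0$, where
$(p)$ denotes the entrywise $p$-th power. We claim that for $2\le j\le N/2$ this polynomial in
the coefficients of $h$ is nonzero.

Take $h=x^N+\epsilon x^j+1$, with $\epsilon$ an indeterminate. We have
$pm-i\equiv-(m+i)\pmod N$ and $2\le m+i\le p-1$. So all entries of $A_j$ are divisible by
$\epsilon$, and they are divisible by $\epsilon^2$ unless $m+i=N-j$. In the latter case
$pm-i=j+N(m-1)$, and the coefficient of $\epsilon$ is $(p-j)\binom{p-j-1}{m-1}\ne0$.

In the same way, $(A_{N-j})_{l,m}$ is divisible by $\epsilon^2$ unless $l+m=N-j$, and then it is
congruent to $(j-1)\binom{j-2}{l-1}\epsilon\ne0$. For $1\le i\le j-1$ the index $m=N-j-i$ lies
between $1$ and $p-j$. Hence $A_{N-j}^{(p)}A_j$ is congruent modulo $\epsilon^{p+2}$ to
$\epsilon^{p+1}$ times an invertible diagonal matrix. This proves the claim.

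For general $h$, the operator $\Cart$ is therefore bijective on $U_{N/2}$. For $j<N/2$ it has
stable rank $2(j-1)$ on $U_j\oplus U_{N-j}$, a space of dimension $N-2$. Summing gives
$u(Z)=\lambda$.
\end{proof}

\begin{proposition}\label{prop-tame}
Let $1\le a\le u=g-f$. If
\[
  g\ge\frac{2p}{p-1}\,a+(p+1)(u-a+p^4),
\]
then $(g,f,a)$ occurs.
\end{proposition}

\begin{proof}
Write $a=b+w\lambda$ with $1\le b\le\lambda$ and $w\ge0$. Since $p$ and $N$ are coprime, there
are integers $g_0$ and $0\le r\le p$ with
\begin{equation}\label{eq-tame-genus}
  g-1=N(g_0-1)+\frac{pN}{2}\,w+pr .
\end{equation}
We have $pNw/2\le2pa/(p-1)$, so the hypothesis gives $g_0\ge u-a+p^4-p\ge u-a+b^2$. By
Proposition~\ref{prop-base} there is a good curve $X$ of genus $g_0$ with $a(X)=b$ and
$u(X)=b+u-a$. Let $\tilde X$ be its \'etale cover with $u(\tilde X)=u(X)$.

Blow up $X\times\Spec k[[t]]$ at $w+r$ distinct points of the closed fibre. The new closed
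fibre is $X$ with $w+r$ lines attached. On each line choose a coordinate $x$ with the node at
$x=\infty$. Cover $w$ of the lines by the curve $Z$ of Lemma~\ref{lem-plane}, and the others by
the rational curve $y^N=x/(x-1)$. These covers are \'etale at the nodes, so they glue with
$\tilde X$ to a connected $\mu_N$-cover $Y_0$ of the closed fibre.

Extend the branch points to disjoint sections. Being tame, the cover deforms over $k[[t]]$ with
these sections as its branch locus \cite{Wewers1999}. Its geometric generic fibre is a
$\mu_N$-cover $Y\to X$, totally ramified at $Nw+2r$ points. By \eqref{eq-tame-genus}, $Y$ has
genus $g$. By semicontinuity,
\begin{equation}\label{eq-tame-upper}
  u(Y)\le u(Y_0)=u(X)+w\lambda .
\end{equation}

Decompose $H^1(Y,\cO)=\bigoplus_{j\in\Z/N\Z}H_j$ into eigenspaces. Then $H_0=H^1(X,\cO)$, and
$F$ maps $H_j$ to $H_{pj}=H_{-j}$. With a suitable numbering, for $1\le j\le N-1$ the $j$-th
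eigensheaf of $Y_0$ has degree $0$ on $X$, degree $-j$ on each of the first $w$ lines, and
degree $-1$ on the other lines. Riemann--Roch gives $\dim H_j=g_0-1+r+wj$.

So for $1\le j<N/2$ the kernel of $F$ on $H_{N-j}$ has dimension at least $w(N-2j)$. The kernel
of $F$ on $\bigoplus_{j\ne0}H_j$ therefore has dimension at least $w\lambda$. By
\eqref{eq-tame-upper}, the nilpotent part of $F$ on this space has dimension at most
$w\lambda$. Both dimensions thus equal $w\lambda$. Hence $a(Y)=b+w\lambda=a$ and
$u(Y)=u(X)+w\lambda=u$.
\end{proof}

\section{Odd characteristic: proof of Theorem~\ref{thm-B}}\label{sec-odd}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Put $u=g-f$ and $n=(p-1)/2$. The hypotheses give $f>p^6$ and $g+u\ge4a+p^7$. If $a<p^3$, then
Proposition~\ref{prop-base} applies. If $u-a<p^3$, then
\[
  g>3a+p^7-p^3\ge\frac{2p}{p-1}\,a+(p+1)(p^3+p^4),
\]
and Proposition~\ref{prop-tame} applies. So assume that $a\ge p^3$ and $u-a\ge p^3$.

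We look for a $\Z/p\Z$-cover $Y$ of a curve $X$ with $a(X)=b$, $u(X)=u_0$ and $f(X)=f_0$. It will
have $r$ branch points with break $1$, $s$ with break $2$, and $w$ with break $p-1$; for $p=3$
we shall have $w=0$. Suppose that
\begin{equation}\label{eq-needs}
  s\ge b\ge1,\qquad u_0\ge b,\qquad f_0\ge(b-1)^2,\qquad r,w\ge0 .
\end{equation}
Then $X$ exists by Proposition~\ref{prop-base}. Since $s\ge\dim V(X)$, the $s$ points can be
chosen so that no nonzero element of $V(X)$ vanishes at all of them. The cover exists by
Lemma~\ref{lem-covers}. By Theorem~\ref{thm-C} and \eqref{eq-RHDS}, it realizes $(g,f,a)$ if
\begin{equation}\label{eq-system}
\begin{aligned}
  a&=b+ns+n^2w,\\
  u-a&=pu_0-b+n(n-1)w,\\
  f&=p(f_0-1)+1+2n(r+s+w).
\end{aligned}
\end{equation}
It remains to solve \eqref{eq-needs} and \eqref{eq-system} in integers.

\emph{Choice of $w$.} Write $x=n(n-1)w$, and take $w\ge0$ minimal with $f-2a+2x\ge p^5$. For $p=3$
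the hypothesis $4a+p^7\le2f$ shows that $w=0$ works. We claim that
\begin{equation}\label{eq-room}
  a-n^2w\ge p^3,\qquad u-a-x\ge p^3 .
\end{equation}
For $w=0$ this is our assumption. If $w>0$, then $p\ge5$, and minimality gives $x<a-f/2+p^5$.
Hence
\begin{align*}
  u-a-x&>\tfrac12(2g-f-4a)-p^5\ge\tfrac12p^7-p^5\ge p^3,\\
  (n-1)(a-n^2w)=(n-1)a-nx&>\tfrac14\big((p-1)f-4a\big)-np^5\ge\tfrac14p^7-np^5\ge(n-1)p^3 .
\end{align*}

\emph{Choice of $b$, $s$ and $u_0$.} Choose $1\le b\le pn$ with $b\equiv a\pmod n$ and
$b\equiv x-(u-a)\pmod p$. The first two equations of \eqref{eq-system} then determine integers
$s$ and $u_0$. By \eqref{eq-room} we have $ns\ge p^3-b\ge nb$ and $u_0\ge p^2\ge b$.

\emph{Choice of $r$ and $f_0$.} The third equation now reads
\[
  pf_0+(p-1)r=f-2a+2x+2b+p-1 ,
\]
and its right-hand side is at least $p^5$. It has an integer solution with $0\le r\le p-1$, and
this solution satisfies $f_0\ge p^4-p\ge b^2$.
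\end{proof}

\begin{corollary}\label{cor-odd}
Let $p$ be odd.
\begin{enumerate}
  \item[(i)] If $(2g+p^7)/3\le f<g$, then $(g,f,a)$ occurs if and only if $1\le a\le g-f$.
  \item[(ii)] Every integer $a$ with $1\le a\le(p-1)g/(2p)-p^7$ is the $a$-number of a curve of
    genus $g$.
  \item[(iii)] Among the pairs $(f,a)$ satisfying \eqref{eq-trivial}, the proportion that occur
    in genus $g$ is at least $(2p-3)/(3p)-o(1)$ as $g\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), every $a\le g-f$ satisfies $4a+p^7\le2g-f\le2f\le(p-1)f$.

In (ii), take $f=\lceil(4a+p^7)/(p-1)\rceil$. Then
\[
  f+4a\le\frac{4p}{p-1}\,a+\frac{p^7}2+1\le2g-p^7,\qquad
  f+a\le\frac{p+3}{p-1}\,a+\frac{p^7}2+1\le g,
\]
so Theorem~\ref{thm-B} applies.

For (iii), use the coordinates $(f/g,a/g)$. The region of Theorem~\ref{thm-B} tends to the convex
hull of $(0,0)$, $(1,0)$, $(\frac23,\frac13)$ and $(\frac2p,\frac{p-1}{2p})$, which has area
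$(2p-3)/(6p)$. The region \eqref{eq-trivial} tends to a triangle of area $1/2$.
\end{proof}

\begin{remark}
The bound in (iii) is $1/3$ for $p=3$ and $7/15$ for $p=5$, and it tends to $2/3$ as
$p\to\infty$. For $p=2$, Theorem~\ref{thm-A} shows that the limiting proportion is exactly $3/4$.
We have not tried to optimize the term $p^7$.
\end{remark}

For odd $p$, Theorem~\ref{thm-B} does not list all triples that occur. For instance, the curves
$y^p-y=x^d$ have $p$-rank $0$ and $a$-number of order $g$ as $d\to\infty$ \cite{BooherCais2020}.

\begin{question}\label{q-odd}
Let $p$ be odd. What is the set of limit points of $(f/g,a/g)$ for curves of growing genus? Is it
convex, as it is for $p=2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BooherCais2020}
J.~Booher and B.~Cais, \emph{$a$-numbers of curves in Artin--Schreier covers},
Algebra Number Theory \textbf{14} (2020), 587--641.

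\bibitem{BGK2025}
J.~Booher, S.~R. Groen and J.~Kramer-Miller, \emph{Ekedahl--Oort types of
$\Z/2\Z$-covers in characteristic $2$}, arXiv:2511.02733.

\bibitem{Bouw2001}
I.~I. Bouw, \emph{The $p$-rank of ramified covers of curves},
Compositio Math. \textbf{126} (2001), 295--322.

\bibitem{CaisUlmer2026}
B.~Cais and D.~Ulmer, \emph{Minimal $a$-numbers of Artin--Schreier covers of ordinary
curves}, arXiv:2604.20091.

\bibitem{Ekedahl1987}
T.~Ekedahl, \emph{On supersingular curves and abelian varieties},
Math. Scand. \textbf{60} (1987), 151--178.

\bibitem{ElkinPries2013}
A.~Elkin and R.~Pries, \emph{Ekedahl--Oort strata of hyperelliptic curves in
characteristic $2$}, Algebra Number Theory \textbf{7} (2013), 507--532.

\bibitem{FvdG2004}
C.~Faber and G.~van der Geer, \emph{Complete subvarieties of moduli spaces and the Prym
map}, J. Reine Angew. Math. \textbf{573} (2004), 117--137.

\bibitem{FaltingsChai1990}
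G.~Faltings and C.-L. Chai, \emph{Degeneration of Abelian Varieties}, Springer, 1990.

\bibitem{FarnellPries2013}
S.~Farnell and R.~Pries, \emph{Families of Artin--Schreier curves with Cartier--Manin
matrix of constant rank}, Linear Algebra Appl. \textbf{439} (2013), 2158--2166.

\bibitem{GlassPries2005}
D.~Glass and R.~Pries, \emph{Hyperelliptic curves with prescribed $p$-torsion},
Manuscripta Math. \textbf{117} (2005), 299--317.

\bibitem{LMPT2022}
W.~Li, E.~Mantovan, R.~Pries and Y.~Tang, \emph{Newton polygon stratification of the
Torelli locus in unitary Shimura varieties}, Int. Math. Res. Not. (2022), 6464--6511.

\bibitem{Oort1974}
F.~Oort, \emph{Subvarieties of moduli spaces}, Invent. Math. \textbf{24} (1974), 95--119.

\bibitem{Pries2009}
R.~Pries, \emph{The $p$-torsion of curves with large $p$-rank},
Int. J. Number Theory \textbf{5} (2009), 1103--1116.

\bibitem{Re2001}
R.~Re, \emph{The rank of the Cartier operator and linear systems on curves},
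J. Algebra \textbf{236} (2001), 80--92.

\bibitem{Stichtenoth2009}
H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.

\bibitem{StohrVoloch1987}
K.-O. St\"ohr and J.~F. Voloch, \emph{A formula for the Cartier operator on plane algebraic
curves}, J. Reine Angew. Math. \textbf{377} (1987), 49--64.

\bibitem{Subrao1975}
D.~Subrao, \emph{The $p$-rank of Artin--Schreier curves},
Manuscripta Math. \textbf{16} (1975), 169--193.

\bibitem{Voloch1988}
J.~F. Voloch, \emph{A note on algebraic curves in characteristic $2$},
Comm. Algebra \textbf{16} (1988), 869--875.

\bibitem{Wewers1999}
S.~Wewers, \emph{Deformation of tame admissible covers of curves}, in: Aspects of Galois
Theory, London Math. Soc. Lecture Note Ser. \textbf{256}, Cambridge Univ. Press, 1999,
239--282.

\bibitem{Zhu2006}
H.~J. Zhu, \emph{Hyperelliptic curves over $\F_2$ of every $2$-rank without extra
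automorphisms}, Proc. Amer. Math. Soc. \textbf{134} (2006), 323--331.

\end{thebibliography}

\end{document}
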